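\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmktemp}[thm]{Remark}
\newenvironment{rmk}{\begin{rmktemp}\normalfont}{\end{rmktemp}}
\newenvironment{pf}{\smallskip\noindent\emph{Proof}\quad}%
{\hfill$\square$\par\smallskip}
\newenvironment{pfof}[1]{\smallskip\noindent\emph{Proof of #1}%
\quad}{\hfill$\square$\par\smallskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathcal N}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pd}[2]{\Pi(#1,{<}#2)}

\title{Free Sets and Embeddings of\\
Partial Products of the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an ideal $I$ of sets, let $\Pi(I)$ be the group of integer-valued
functions with support in $I$. Blass and Shelah determined when
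$\Pi(I)$ embeds in $\Pi(J)$ if both ideals are given by bounds on
cardinality. We solve the problem when either one of the two ideals is
arbitrary. We also give an exact criterion for arbitrary $J$ and any
tall $I$ whose members are smaller than all measurable cardinals, and
we show that neither restriction on $I$ can be dropped from it. One
ingredient is a free set theorem for families of ideals.
\end{abstract}

\section{Introduction}

Let $\Z^X$ be the additive group of all functions from a set $X$ to
the integers. We write $\supp(x)$ for the set where $x\in\Z^X$ does
not vanish, $1_A$ for the characteristic function of $A\subseteq X$,
and $e_\xi$ for $1_{\{\xi\}}$. We identify $\Z^A$ with the group of
functions that vanish off $A$.

An \emph{ideal} on a set is a nonempty family of subsets closed under
subsets and finite unions; it need not be proper. The letters $I$ and
$J$ always denote ideals on infinite sets $X$ and $Y$, respectively,
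that contain all finite subsets. The partial product determined by $I$
is
\[
\Pi(I)=\{x\in\Z^X:\supp(x)\in I\}.
\]
If $I$ is the ideal $[\kappa]^{<\alpha}$ of subsets of $\kappa$ of size
less than $\alpha$, this group is called $\pd\kappa\alpha$. In this
notation it is understood that $\kappa$ and $\alpha$ are infinite
cardinals with $\alpha\le\kappa^+$. We let $I^\perp$ consist of the
subsets of $X$ whose intersection with every member of $I$ is finite,
and we call $I$ \emph{tall} if $I^\perp$ has no infinite member.

Our first theorem identifies all the partial products that contain a
copy of a given $\pd\kappa\alpha$, and all those that embed in a given
$\pd\lambda\beta$.

\begin{thm}\label{one}
Let $I$ and $J$ be arbitrary.
\begin{enumerate}
\item $\pd\kappa\alpha$ embeds in $\Pi(J)$ if and only if either
\begin{enumerate}
\item $[Z]^{<\alpha}\subseteq J$ for some $Z\subseteq Y$ of size
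$\kappa$, or
\item $\alpha=\omega$ and $\kappa\le|J|$.
\end{enumerate}
\item $\Pi(I)$ embeds in $\pd\lambda\beta$ if and only if both
\begin{enumerate}
\item $X$ is the union of at most $\lambda$ members of $I^\perp$, and
\item some function $w$ from $X$ to the non-zero cardinals takes each
value $\sigma$ at most $\lambda^\sigma$ times and satisfies
$\sum_{\xi\in A}w(\xi)<\beta$ for all $A\in I$.
\end{enumerate}
\end{enumerate}
\end{thm}

For regular $\beta$, condition 2(b) just says that
$|X|\le\lambda^{<\beta}$ and $I\subseteq[X]^{<\beta}$.

The closest earlier result is that of Blass and Shelah
\cite[Theorem~1]{bs}, which is part~1 for $J=[\lambda]^{<\beta}$. There
condition (a) becomes ``$\kappa\le\lambda$ and $\alpha\le\beta$,'' and
$|J|=\lambda^{<\beta}$. Their theorem completed work of Blass and Irwin
\cite{bi}, who had treated regular uncountable $\alpha$ and $\beta$
below all measurable cardinals. Like the Blass--Shelah theorem,
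Theorem~\ref{one} needs no assumption about singular or measurable
cardinals.

In the next theorem neither ideal has to be given by a bound on
cardinality. Recall that a torsion-free abelian group $G$ is
\emph{slender} if each homomorphism $\Z^\omega\to G$ annihilates all
but finitely many $e_n$. Free abelian groups are slender
\cite[\S94]{fuchs}. Given groups $G_\nu$ for $\nu\in Y$, we write
$\prod_JG_\nu$ for the group of elements of their product with support
in $J$.

\begin{thm}\label{two}
Suppose that every member of $I$ is smaller than all measurable
cardinals, and let $J$ be arbitrary.
\begin{enumerate}
\item If $I$ is tall, then $\Pi(I)$ embeds in $\Pi(J)$ if and only if
there are sets $T_\xi\subseteq Y$, for $\xi\in X$, such that
\begin{itemize}
\item each $T_\xi$ has size $1$ or $\aleph_0$,
\item $T_\xi\cap T_\eta=\varnothing$ whenever $\xi\ne\eta$ and
$|T_\xi|=|T_\eta|$, and
\item $\bigcup_{\xi\in A}T_\xi\in J$ for all $A\in I$.
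\end{itemize}
\item Whether or not $I$ is tall, $\Pi(I)$ embeds in $\prod_JG_\nu$ for
some slender groups $G_\nu$ if and only if there is $f:X\to Y$ such
that, for all $A\in I$, $f$ is finite-to-one on $A$ and $f[A]\in J$.
\end{enumerate}
\end{thm}

The condition in part~1 cannot be replaced by the existence of a
one-to-one, or of a finite-to-one, function carrying members of $I$ to
members of $J$; see Remark~\ref{between}.

All the embeddings $j$ that we construct for these two theorems are
\emph{support-bounded}, by which we mean that
$\bigcup_{\xi\in A}\supp(j(e_\xi))$ lies in the target ideal whenever
$A$ lies in the source ideal. Such a map takes its values in the target
group without the help of any cancellation. The natural route to a
criterion for all pairs of ideals would be to show that every embedding
can be replaced by a support-bounded one. This fails as soon as either
hypothesis of Theorem~\ref{two}(1) is removed.

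\begin{thm}\label{sharp}
\begin{enumerate}
\item For each measurable cardinal $\kappa$ there are $\sigma$-ideals
$I$ and $J$, with members of size at most $\kappa$, such that
$\Pi(I)\cong\Pi(J)$ but there is no function $f$ as in
Theorem~\ref{two}(2), and hence no family as in Theorem~\ref{two}(1).
\item There are, in ZFC, ideals $I$ and $J$ of countable sets such that
$\Pi(I)$ embeds in $\Pi(J)$ but no embedding is support-bounded.
\end{enumerate}
\end{thm}

The ideal $I$ in part~1 contains all countable sets and so is tall.
Thus the bound on the members of $I$ in Theorem~\ref{two} is optimal
for both parts. For the pairs not covered by Theorems~\ref{one}
and~\ref{two}(1), we have no exact criterion for embedding $\Pi(I)$ in
$\Pi(J)$.

Theorem~\ref{one} rests on the following set-theoretic result.

\begin{thm}\label{free}
Let $\theta<\kappa$ be infinite cardinals with $\theta$ regular. For
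each $\xi\in\kappa$, let $\N_\xi$ be an ideal on $\kappa$ such that
there are no $\theta$ pairwise disjoint sets outside $\N_\xi$. Then
there is $Z\subseteq\kappa$ of size $\kappa$ such that
$Z-\{\xi\}\in\N_\xi$ for all $\xi\in Z$.
\end{thm}

When $\N_\xi$ consists of the sets disjoint from a given set of size
less than $\theta$, this is Hajnal's free set theorem \cite{hajnal} for
regular $\theta$. When the $\N_\xi$ are non-principal maximal ideals, it
is the uncountable case of \cite[Theorem~3]{bs}. It is also analogous
to Rosenthal's lemma on families of measures \cite{ros,kupka}.

Section~\ref{st} contains the proof of Theorem~\ref{free} and a lemma
needed for the counterexamples. Theorems~\ref{one}, \ref{two}, and
\ref{sharp} are proved in Sections~\ref{pone}, \ref{ptwo}, and
\ref{psharp}.

\section{Set Theory}\label{st}

The first step of the following proof disposes of the part of $Z$ above
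$\xi$. The part below $\xi$ is then handled by adapting the classical
arguments for set mappings; the singular case follows Hajnal's method.

\begin{pfof}{Theorem~\ref{free}}
Call $Z$ \emph{free} if $Z-\{\xi\}\in\N_\xi$ for all $\xi\in Z$. Split
$\kappa$ into disjoint sets $B_i$ ($i<\kappa$) of size $\kappa$, and
call a set \emph{thin} if it has at most one point in each $B_i$. For
each $\xi$, let $D_\xi$ be the union of a maximal disjoint family of
thin sets outside $\N_\xi$. Then $|D_\xi\cap B_i|<\theta$ for all $i$,
and every thin set disjoint from $D_\xi$ is in $\N_\xi$. Since
$|i|\cdot\theta<\kappa$, we can recursively choose
\[
z_i\in B_i-\bigcup_{k<i}D_{z_k}.
\]
Then $\{z_i:i>k\}\in\N_{z_k}$ for every $k$. After restricting the
ideals to $\{z_i:i<\kappa\}$ and renaming $z_i$ as $i$, we may assume
that
\begin{equation}\label{tail}
\{\eta\in\kappa:\eta>\xi\}\in\N_\xi\qquad\text{for all }\xi\in\kappa.
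\end{equation}

Suppose first that $\kappa$ is regular. For each $\xi<\kappa$ of
cofinality $\theta$, there is $h(\xi)<\xi$ such that all the intervals
$[h(\xi),\eta)$ with $\eta<\xi$ are in $\N_\xi$. Otherwise a recursion
of length $\theta$ would produce $\theta$ disjoint intervals below
$\xi$, none of them in $\N_\xi$. By Fodor's theorem, $h$ has a constant
value $\gamma$ on a set $S$ of size $\kappa$. Let $Z$ consist of the
members of $S$ that are not limit points of $S$, so $|Z|=\kappa$. For
$\xi\in Z$ we have $Z\cap\xi\subseteq[\gamma,\eta)$ for some
$\eta<\xi$. Together with \eqref{tail}, this shows that $Z$ is free.

Now suppose that $\mu=\cf(\kappa)<\kappa$. Put
$\rho=\max(\mu,\theta)^+$, and let $(\kappa_i)_{i<\mu}$ be an increasing
sequence of regular cardinals above $\rho$, cofinal in $\kappa$. The
regular case provides free sets
$Z_i\subseteq[\sup_{k<i}\kappa_k,\kappa_i)$ of size $\kappa_i$. By
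recursion on $i$ we choose an ordinal $t_i<\rho$ and pairwise disjoint
sets $Z_{i,t}\subseteq Z_i$ ($t<\rho$), each of size $\kappa_i$, so that
\begin{equation}\label{lower}
\bigcup_{k<i}Z_{k,t}\in\N_\xi
\qquad\text{whenever }t_i\le t<\rho\text{ and }\xi\in Z_{i,t}.
\end{equation}
At stage $i$, the sets $\bigcup_{k<i}Z_{k,t}$ for $t<\rho$ are pairwise
disjoint. So for each $\xi\in Z_i$, they are in $\N_\xi$ for all $t$
from some point on. As $\kappa_i>\rho$ is regular, the same point $t_i$
works for $\kappa_i$ members of $Z_i$, and we divide these members into
the sets $Z_{i,t}$.

Finally, take $t<\rho$ above all the $t_i$, and let
$Z=\bigcup_{i<\mu}Z_{i,t}$. This set has size $\kappa$. It is free by
\eqref{tail}, \eqref{lower}, and the freeness of each $Z_i$.
\end{pfof}

The next lemma, a standard almost disjoint refinement, is used only in
Section~\ref{psharp}.

\begin{la}\label{ad}
Let $\mu$ be a singular strong limit cardinal of cofinality $\theta$.
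Suppose that, for at most $2^\mu$ indices $t$, we are given a family
$\mathcal D_t$ of $\mu$ pairwise disjoint, nonempty, finite subsets of
$\mu$. Then each $\mathcal D_t$ has a subfamily of size $\theta$, with
union $\Gamma_t$, such that $|\Gamma_s\cap\Gamma_t|<\theta$ for
$s\ne t$.
\end{la}

\begin{pf}
Take the indices to be ordinals below $2^\mu$ and use recursion. The
tree ${}^{<\theta}\mu$ has $\mu$ nodes and $\mu^\theta=2^\mu$ cofinal
branches. So $\mathcal D_t$ has $2^\mu$ subfamilies of size $\theta$,
any two sharing fewer than $\theta$ members. For $s<t$, at most
$\theta$ members of $\mathcal D_t$ meet $\Gamma_s$, and therefore at
most $2^\theta$ of our subfamilies contain $\theta$ such members. Since
$|t|\cdot2^\theta<2^\mu$, we can choose a subfamily that does so for no
$s<t$.
\end{pf}

\section{Proof of Theorem~\ref{one}}\label{pone}

We first construct the embeddings. Under condition 1(a), the group
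$\Pi([Z]^{<\alpha})$ is a copy of $\pd\kappa\alpha$ inside $\Pi(J)$.

Next, $|\Pi(J)|=|J|$, because $J$ is infinite and
$|\Z^B|\le\aleph_0+2^{|B|}\le|J|$ for each $B\in J$. Being torsion-free
of infinite rank, $\Pi(J)$ has rank $|J|$ as well. So the free group
$\pd\kappa\omega$ embeds in it exactly when $\kappa\le|J|$. This
settles both directions of part~1 for $\alpha=\omega$.

Suppose that 2(a) and 2(b) hold. The values of $w$ are at most
$\lambda$. So there is a partition $\mathcal P$ of $X$ into at most
$\lambda$ members of $I^\perp$, on each of which $w$ is constant. If
$w$ has value $\sigma$ on $P\in\mathcal P$, then $|P|\le\lambda^\sigma$,
and we choose linearly independent vectors $c_\xi\in\Z^\lambda$
($\xi\in P$) with supports of size at most $\sigma$. Unit vectors
suffice for finite $\sigma$, and the preceding paragraph supplies the
vectors for infinite $\sigma$. For $x\in\Pi(I)$, put
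\[
j(x)=\Bigl(\sum_{\xi\in P}x(\xi)c_\xi\Bigr)_{P\in\mathcal P}
\in\Z^{\mathcal P\times\lambda}.
\]
Each sum has only finitely many non-zero terms, $j$ is a one-to-one
homomorphism, and
$|\supp(j(x))|\le\sum_{\xi\in\supp(x)}w(\xi)<\beta$. Since
$|\mathcal P\times\lambda|=\lambda$, this is the desired embedding.

\begin{rmk}
As in \cite{bs}, N\"obeling's theorem \cite{nob}, that the bounded
integer-valued functions on any set form a free group, makes these
embeddings pure. The bounded members of $\Pi(J)$ form a pure free
subgroup of rank $|J|$, and it suffices to take the independent vectors
above from bases of such subgroups.
\end{rmk}

For the converses we need some facts about homomorphisms into slender
groups. The first is due to Specker \cite{specker} for countable $A$
and $G=\Z$, and to \L o\'s in general; see \cite[Theorem~94.4]{fuchs}.

\begin{thm}[\L o\'s]\label{los}
Let $G$ be slender, let $|A|$ be smaller than all measurable cardinals,
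and let $h:\Z^A\to G$ be a homomorphism. Then
$F=\{\xi\in A:h(e_\xi)\ne0\}$ is finite, and
$h(x)=\sum_{\xi\in F}x(\xi)h(e_\xi)$ for all $x\in\Z^A$.
\end{thm}

When there is no bound on cardinalities, we use the null ideal of a
homomorphism, as in \cite{berg}. For $h:\Pi(I)\to G$, it is the ideal
\[
\N(h)=\{B\subseteq X:h\text{ vanishes on }\Pi(I)\cap\Z^B\}.
\]

\begin{la}\label{disj}
Let $h:\Pi(I)\to G$ be a homomorphism with $G$ slender. If the
functions $x_n$ ($n\in\omega$) have pairwise disjoint supports whose
union is in $I$, then $h(x_n)=0$ for all but finitely many $n$.
\end{la}

\begin{pf}
Apply slenderness to the homomorphism $y\mapsto h(\sum_ny(n)x_n)$ on
$\Z^\omega$.
\end{pf}

Given an embedding $j:\Pi(I)\to\prod_JG_\nu$ with the $G_\nu$ slender,
we write $j_\nu$ for its components and put
\[
F_\nu=\{\xi\in X:j_\nu(e_\xi)\ne0\},\qquad
S_\xi=\{\nu\in Y:j_\nu(e_\xi)\ne0\}.
\]
Each $S_\xi$ is nonempty, so the $F_\nu$ cover $X$. By
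Lemma~\ref{disj}, each $F_\nu$ is in $I^\perp$.

The following lemma prevents cancellation in many components at once.
Its full strength will be needed in Section~\ref{ptwo}.

\begin{la}\label{nocancel}
Let $(E_\nu)$ be an indexed family of finite subsets of a set $W$. For
$\xi\in E_\nu$, let $a_{\nu\xi}$ be a non-zero element of a
torsion-free group $G_\nu$. For each $\xi\in W$, let
$R_\xi\subseteq\{\nu:\xi\in E_\nu\}$ have size $1$ or $\aleph_0$. Assume
either that $W$ is countable or that
$\sup_{\nu\in R_\xi}|E_\nu|$ is finite for each $\xi$. Then there are
$u\in\Z^W$ and sets $R'_\xi\subseteq R_\xi$ with $|R'_\xi|=|R_\xi|$ such
that
\[
\sum_{\eta\in E}u(\eta)a_{\nu\eta}\ne0
\qquad\text{whenever }\nu\in R'_\xi\text{ and }\xi\in E\subseteq E_\nu.
\]
\end{la}

\begin{pf}
The sets $C_\xi=\bigcup_{\nu\in R_\xi}E_\nu$ are countable. Partition
$W$ into a well-ordered sequence of countable pieces so that each
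$C_\xi$ is covered by the piece containing $\xi$ and the earlier
pieces. To get the next piece, take an unused point, close it under
$\xi\mapsto C_\xi$, and remove the earlier pieces. If $W$ is countable,
use just one piece.

We define $u$ one piece at a time. Let $\xi_0,\xi_1,\dots$ list the
current piece, which may be finite, and let $M$ be the union of the
earlier pieces. Under either assumption, there are natural numbers
$l_0\le l_1\le\cdots$ with $|E_\nu\cap M|\le l_k$ for all
$\nu\in R_{\xi_k}$. Choose the values $u(\xi_m)$ independently at
random, with $u(\xi_m)$ uniform in $\{1,\dots,2^{l_m+2m+3}\}$.

Call $\nu\in R_{\xi_k}$ \emph{bad for $\xi_k$} if the sum in the lemma
vanishes for some $E$ with $\xi_k\in E\subseteq E_\nu$. For each
$m\ge k$, at most $2^{l_k+m}$ of these sets $E$ have $\xi_m$ as their
last element in the current piece. For such an $E$, once the other
values of $u$ are fixed, at most one value of $u(\xi_m)$ makes the sum
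vanish. So $\nu$ is bad for $\xi_k$ with probability at most
\[
\sum_{m\ge k}2^{l_k+m}\,2^{-l_m-2m-3}\le2^{-k-2}.
\]
Let $R'_{\xi_k}$ be the set of $\nu\in R_{\xi_k}$ that are not bad for
$\xi_k$. The event $|R'_{\xi_k}|<|R_{\xi_k}|$ also has probability at
most $2^{-k-2}$. This is clear if $R_{\xi_k}$ is a singleton. If
$R_{\xi_k}=\{\nu_0,\nu_1,\dots\}$ is infinite, the event is the
increasing union, over $n$, of the events that all $\nu_i$ with $i\ge n$
are bad, and each of these obeys the bound. Since $\sum_k2^{-k-2}<1$,
some choice of the values $u(\xi_m)$ works for all $k$. Fix such a
choice and go on to the next piece.
\end{pf}

\begin{cor}\label{select}
Let $j:\Pi(I)\to\prod_JG_\nu$ be an embedding with the $G_\nu$ slender.
Let $A\in I$ be smaller than all measurable cardinals, and let
$f(\xi)\in S_\xi$ for each $\xi\in A$. Then $f$ is finite-to-one on
$A$, and $f[A]\subseteq\supp(j(u))$ for some $u\in\Z^A$. In particular,
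$f[A]\in J$.
\end{cor}

\begin{pf}
The fiber of $f$ over $\nu$ is included in the finite set
$F_\nu\cap A$. Apply Lemma~\ref{nocancel} with $W=A$,
$E_\nu=F_\nu\cap A$, $a_{\nu\xi}=j_\nu(e_\xi)$, and $R_\xi=\{f(\xi)\}$.
By Theorem~\ref{los}, the sum for $E=E_\nu$ is $j_\nu(u)$.
\end{pf}

We can now finish part~1. Let $\alpha$ be uncountable and let
$j:\pd\kappa\alpha\to\Pi(J)$ be an embedding; the argument works just
as well for any target $\prod_JG_\nu$ with slender $G_\nu$. Choose
$f(\xi)\in S_\xi$ for each $\xi\in\kappa$. If $\kappa=\omega$, then
$f[\omega]$ is an infinite member of $J$ by Corollary~\ref{select},
and 1(a) holds. So let $\kappa$ be uncountable, and put
$\N_\xi=\N(j_{f(\xi)})$.

These ideals satisfy the hypothesis of Theorem~\ref{free}. If
$\cf(\alpha)>\omega$, then $[\kappa]^{<\alpha}$ is closed under
countable unions, and Lemma~\ref{disj} lets us take $\theta=\omega$. If
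$\cf(\alpha)=\omega$, then $\omega_1<\alpha\le\kappa$. Among any
$\aleph_1$ sets of size less than $\alpha$, infinitely many have sizes
bounded below $\alpha$, and the union of countably many of those still
has size less than $\alpha$. So Lemma~\ref{disj} lets us take
$\theta=\omega_1$.

Let $W$ be a free set of size $\kappa$. For distinct $\xi,\eta\in W$ we
have $j_{f(\xi)}(e_\eta)=0$ and $j_{f(\eta)}(e_\eta)\ne0$, so $f$ is
one-to-one on $W$. If $\xi\in A\in[W]^{<\alpha}$, then
\[
j_{f(\xi)}(1_A)=j_{f(\xi)}(e_\xi)\ne0.
\]
Hence $f[A]\subseteq\supp(j(1_A))\in J$, and $Z=f[W]$ satisfies 1(a).

To finish part~2, let $j:\Pi(I)\to\pd\lambda\beta$ be an embedding. The
sets $F_\nu$ witness 2(a). Put $w(\xi)=|S_\xi|$. At most
$\lambda^\sigma$ vectors in $\Z^\lambda$ have support of size $\sigma$,
so $w$ takes the value $\sigma$ at most $\lambda^\sigma$ times.

Suppose that $\sum_{\xi\in A}w(\xi)\ge\beta$ for some $A\in I$. Each
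term is less than $\beta$, so $A$ is infinite. Part~1, applied to
$\Z^A$, gives $|A|<\beta$. Thus $\beta$ is singular and the terms are
unbounded below it. Let $\mu=\cf(\beta)$, and let $(\beta_i)_{i<\mu}$ be
an increasing sequence of uncountable regular cardinals cofinal in
$\beta$. Choose distinct $\xi_i\in A$ with $w(\xi_i)\ge\beta_i$. Replace
$A$ by $\{\xi_i:i<\mu\}$ and restrict $j$ to $\Z^A$. We obtain a
contradiction by finding a value of $j$ whose support has size at least
$\beta$.

\smallskip\noindent\emph{Case 1:}\enspace $\mu=\omega$.

By Theorem~\ref{los}, there are only countably many homomorphisms
$\Z^A\to\Z$. So there are sets $N_i\subseteq S_{\xi_i}$ of size
$\beta_i$ such that $j_\nu$ is the same for all $\nu\in N_i$. Pick
$f(\xi_i)\in N_i$ and take $u$ from Corollary~\ref{select}. Then
$\supp(j(u))$ includes every $N_i$.

\smallskip\noindent\emph{Case 2:}\enspace $\mu>\omega$.

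Here we take limits along uniform ultrafilters, an idea from Case~3 of
the proof in \cite{bs}. By Lemma~\ref{disj}, the ideal $\N(j_\nu)$ on
$A$ has no infinite disjoint family outside it. Its quotient Boolean
algebra is therefore finite, since an infinite Boolean algebra has a
countably infinite antichain, and such an antichain lifts to disjoint
sets. Choose $N_i\subseteq S_{\xi_i}$ of size $\beta_i$ so that this
quotient has the same number $l_i$ of atoms for all $\nu\in N_i$. Let
$\mathcal V_i$ be a uniform ultrafilter on $N_i$, and put
\[
\mathcal M_i=\bigl\{B\subseteq A:
\{\nu\in N_i:B\in\N(j_\nu)\}\in\mathcal V_i\bigr\}.
\]
This is an ideal. There are no $l_i+1$ disjoint sets outside it, as
they would all lie outside $\N(j_\nu)$ for a single $\nu\in N_i$.
Theorem~\ref{free} gives $W\subseteq A$ of size $\mu$ with
$W-\{\xi_i\}\in\mathcal M_i$ whenever $\xi_i\in W$. For each such $i$,
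we have $j_\nu(1_W)=j_\nu(e_{\xi_i})\ne0$ for all $\nu$ in some member
of $\mathcal V_i$, hence for $\beta_i$ values of $\nu$. So
$|\supp(j(1_W))|\ge\beta$, and Theorem~\ref{one} is proved.

\section{Proof of Theorem~\ref{two}}\label{ptwo}

Part~2 is now quick. Given $f$, let $G_\nu$ be the free abelian group
on $f^{-1}(\nu)$, and send $x\in\Pi(I)$ to the family of its
restrictions to the fibers of $f$. Each restriction has finite support,
and the family has support $f[\supp(x)]\in J$, so this is an embedding.
Conversely, given an embedding, choose $f(\xi)\in S_\xi$ for all
$\xi\in X$ and apply Corollary~\ref{select} to each $A\in I$.

For part~1, suppose first that the sets $T_\xi$ are given. Let $X_0$ be
the set of $\xi$ for which $T_\xi$ is a singleton, and let $X_1=X-X_0$.
Choose a function $m$ from $Y$ to the positive integers that is
unbounded on each of the pairwise disjoint sets $T_\xi$, $\xi\in X_1$.
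Define
\[
j_\nu(x)=m(\nu)\sum_{\xi\in X_0,\ \nu\in T_\xi}x(\xi)
\;+\sum_{\xi\in X_1,\ \nu\in T_\xi}x(\xi).
\]
Each sum has at most one term, and $j$ maps $\Pi(I)$ into $\Pi(J)$.
Suppose $j(x)=0$. For $\xi\in X_1$, the integer $x(\xi)$ is divisible
by $m(\nu)$ for all $\nu\in T_\xi$, so it is $0$. It follows that $x$
vanishes on $X_0$ too. Thus $j$ is an embedding.

Conversely, let $j:\Pi(I)\to\Pi(J)$ be an embedding, and put
$a_{\nu\xi}=j_\nu(e_\xi)$. As $I$ is tall, every $F_\nu$ is finite.
Theorem~\ref{los}, applied to each member of $I$, gives
\begin{equation}\label{rows}
j_\nu(x)=\sum_{\xi\in F_\nu}x(\xi)a_{\nu\xi}
\qquad\text{for all }x\in\Pi(I).
\end{equation}
Divide $X$ into $W_0$, $W_1$, and $W_2$ according as $S_\xi$ is finite,
countably infinite, or uncountable.

The vectors $j(e_\xi)$ are linearly independent, so the sets $S_\xi$
for any $n$ distinct indices have at least $n$ points in their union.
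By M.~Hall's theorem \cite{hall}, a family of finite sets with this
property has a system of distinct representatives. So there is a
one-to-one $f$ on $W_0$ with $f(\xi)\in S_\xi$. Put $T_\xi=\{f(\xi)\}$
for $\xi\in W_0$. By Corollary~\ref{select},
$\bigcup_{\xi\in A\cap W_0}T_\xi\in J$ for all $A\in I$.

For $i=1,2$, we claim that there are $u_i\in\Z^{W_i}$ and countably
infinite sets $R'_\xi\subseteq S_\xi$ ($\xi\in W_i$) such that
\begin{equation}\label{good}
\sum_{\eta\in E}u_i(\eta)a_{\nu\eta}\ne0
\qquad\text{whenever }\nu\in R'_\xi\text{ and }
\xi\in E\subseteq F_\nu\cap W_i.
\end{equation}
For $\xi\in W_2$, choose a countably infinite $R_\xi\subseteq S_\xi$ on
which $|F_\nu|$ is constant. Lemma~\ref{nocancel}, with
$E_\nu=F_\nu\cap W_2$, then gives the claim for $i=2$. On $W_1$,
consider the graph that joins $\xi$ and $\eta$ when $S_\xi$ meets
$S_\eta$. Each vertex has countably many neighbors, so the connected
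components are countable, and each $F_\nu\cap W_1$ lies within one
component. Apply Lemma~\ref{nocancel} to each component with
$R_\xi=S_\xi$, and let $u_1$ be the union of the resulting functions.
This proves the claim.

If $A\in I$ and $i\in\{1,2\}$, the pointwise product $x=u_i\cdot1_A$ is
in $\Pi(I)$. By \eqref{rows} and \eqref{good},
\[
\bigcup_{\xi\in A\cap W_i}R'_\xi\subseteq\supp(j(x))\in J.
\]
It remains to shrink the sets $R'_\xi$, for $\xi\in W_1\cup W_2$, to
pairwise disjoint infinite sets $T_\xi$. Each $R'_\xi$ is countable and
each $\nu$ lies in only finitely many of them, so their intersection
graph has countable components. In each component, list the indices in
an $\omega$-sequence with every index occurring infinitely often. At
each occurrence of $\xi$, put into $T_\xi$ a point of $R'_\xi$ that has
not yet been used. The resulting family $(T_\xi)_{\xi\in X}$ has all
three required properties.

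\section{Proof of Theorem~\ref{sharp}}\label{psharp}

Both examples place many copies of one configuration side by side and
use Lemma~\ref{ad} to rule out unwanted maps. In a product
$\mu\times K$, we call the sets $\{\gamma\}\times K$ \emph{blocks}.

\begin{la}\label{rigid}
Let $K$ be infinite, let $\mu>|K|$ be a strong limit cardinal of
cofinality $\omega_1$, and let $V=\mu\times K$. There is a
$\sigma$-ideal $L$ on $V$ with the following properties.
\begin{enumerate}
\item $L$ is generated, as a $\sigma$-ideal, by the blocks and by
certain sets of size $\aleph_1$ that meet each block at most once.
\item If a finite-to-one partial function $f$ from $V$ to $V$ moves
$\mu$ points, then $f[A]\notin L$ for some $A\in L$ included in its
domain.
\end{enumerate}
\end{la}

\begin{pf}
List the functions in item~2 as $f_t$, using at most $2^\mu$ indices.
For a point $v$ moved by $f_t$, let $\Delta_t(v)$ be the set of first
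coordinates of $v$ and $f_t(v)$. Each $\gamma\in\mu$ lies in
$\Delta_t(v)$ for at most $|K|$ points $v$. So there are $\mu$ moved
points whose sets $\Delta_t(v)$ are pairwise disjoint. Lemma~\ref{ad}
selects a set $A_t$ of $\aleph_1$ of these points so that the sets
$\bigcup_{v\in A_t}\Delta_t(v)$ have pairwise countable intersections.

Let $L$ be the $\sigma$-ideal generated by the blocks and all the
$A_t$. The set $f_t[A_t]$ is uncountable, meets each block at most
once, is disjoint from $A_t$, and meets every other $A_s$ in a countable
set. So it is not in $L$.
\end{pf}

\begin{pfof}{Theorem~\ref{sharp}(1)}
Let $\mathcal U$ be a countably complete non-principal ultrafilter on
$\kappa$. Apply Lemma~\ref{rigid} with $K=\kappa$, and put $X=V$ and
$I=L$. Let $Y$ be the disjoint union of $V$ and $\mu$. Let $J$ consist
of those $B\subseteq Y$ such that $B\cap\mu$ is countable,
$B\cap V\in L$, and $\{\xi:(\gamma,\xi)\in B\}\notin\mathcal U$ for
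every $\gamma\in\mu$. Both are $\sigma$-ideals with members of size at
most $\kappa$.

For $x\in\Pi(I)$, let $\ell_\gamma(x)$ be the value that
$\xi\mapsto x(\gamma,\xi)$ takes on a set in $\mathcal U$. The support
of $x$ meets all but countably many blocks in a countable set, so
$\ell_\gamma(x)=0$ for all but countably many $\gamma$. Hence
\[
j(x)(\gamma)=\ell_\gamma(x),\qquad
j(x)(\gamma,\xi)=x(\gamma,\xi)-\ell_\gamma(x)
\]
defines a homomorphism $\Pi(I)\to\Pi(J)$. It is an isomorphism, whose
inverse sends $y$ to the function
$(\gamma,\xi)\mapsto y(\gamma,\xi)+y(\gamma)$.

Suppose $f$ were as in Theorem~\ref{two}(2). It is finite-to-one,
because $I$ contains all countable sets. The image of each block is in
$J$. So only countably many points of the block are sent into $\mu$,
and the fixed points in the block correspond to a set outside
$\mathcal U$. Thus some point of each block is sent to a different
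point of $V$. Lemma~\ref{rigid}, applied to the restriction of $f$ to
$f^{-1}[V]$, now gives $A\in I$ with $f[A]\notin J$, a contradiction.

Finally, a family as in Theorem~\ref{two}(1) would give such an $f$, by
choosing one point from each $T_\xi$.
\end{pfof}

\begin{rmk}\label{between}
Take $K=\omega$ in Lemma~\ref{rigid}, and put $Y=V$ and $J=L$.

First let $X$ be the disjoint union of $V$ and $\mu$, and let $I$ be
generated by $L$ and the countable subsets of $\mu$. The sets
$T_v=\{v\}$ and $T_\gamma=\{\gamma\}\times\omega$ show that $\Pi(I)$
embeds in $\Pi(J)$. But a one-to-one $f:X\to Y$ moves each of the $\mu$
points $f(\gamma)$ of $V$, so it cannot carry all members of $I$ to
members of $J$.

Next let $X=V\times2$, and let $I$ consist of the sets whose projection
to $V$ is in $L$. The projection is two-to-one, and yet
$\Pi(I)\cong\Pi(L)\times\Pi(L)$ does not embed in $\Pi(L)$. Indeed,
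given a family as in Theorem~\ref{two}(1), we could choose
$f(v)\ne v$ in $T_{(v,0)}\cup T_{(v,1)}$ for every $v$. This $f$ would
be at most two-to-one and would contradict Lemma~\ref{rigid}.
\end{rmk}

The configuration for the second example is a set of vectors among
which cancellation cannot be avoided.

\begin{la}\label{gadget}
There are an infinite set $Q$ and a linearly independent set
$P\subseteq\Z^Q$ of countably supported vectors with the following
property. For each one-to-one function $g:P\to\Z^Q$ and each $k\ge1$,
there is a finite $E\subseteq P$ such that any $k$ elements of the group
generated by $E$ have a common zero in $\bigcup_{c\in E}\supp(g(c))$.
\end{la}

\begin{pf}
Let $\lambda_0<\lambda_1<\cdots$ be uncountable strong limit cardinals
of cofinality $\omega$. Put $Q_i=\{i\}\times{}^{<\omega}\lambda_i$,
$Q_{<i}=\bigcup_{m<i}Q_m$, and $Q=\bigcup_iQ_i$. Then
$|\Z^{Q_{<i}}|<\lambda_i<\lambda_i^{\aleph_0}$. So, for each $i$, we can
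assign pairwise disjoint sets of $\lambda_i^+$ sequences
$b\in{}^\omega\lambda_i$ to the countably supported
$p\in\Z^{Q_{<i}}$. For each $b$ assigned to $p$, form the vector that
agrees with $p$ on $Q_{<i}$, has the value $n!$ at
$(i,b{\restriction}n)$ for every $n$, and vanishes elsewhere. We say
that it has \emph{level} $i$ and \emph{extends} $p$. Let $P$ be the set
of all these vectors. In a nonempty finite subset of $P$, a vector of
highest level is non-zero at some point where all the others vanish.
So $P$ is linearly independent.

Let $g$ and $k$ be given. If $\supp(g(c))\not\subseteq\supp(c)$ for some
$c$, then $E=\{c\}$ works, so assume that there is no such $c$. Only
$\lambda_i$ vectors have their support in the union of $Q_{<i}$ and a
finite subset of $Q_i$. As $g$ is one-to-one, every countably supported
$p\in\Z^{Q_{<i}}$ is therefore extended by some $c$ of level $i$ for
which $\supp(g(c))\cap Q_i$ is infinite. On this infinite set, $c$
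takes values $n!$ with arbitrarily large $n$.

We choose such vectors $c_0,\dots,c_k$ in turn, with $c_i$ of level
$i$. Once $c_i$ is chosen, we select, for each tuple
$r=(r_m)_{i<m\le k}$ of rational numbers, a point
$q(i,r)\in\supp(g(c_i))\cap Q_i$ such that all the numbers
$r_mc_i(q(i,r))$ are integers. There are countably many tuples, so we
can take these points to be distinct. (For $i=k$ there is just the
empty tuple.) When we come to $c_m$, we choose its restriction to
$Q_{<m}$ so that
\[
c_m(q(i,r))=-r_m\,c_i(q(i,r))\qquad\text{for all }i<m\text{ and all }r.
\]

Let $E=\{c_0,\dots,c_k\}$, and let $y_1,\dots,y_k$ be in the group it
generates. Write $(y_1,\dots,y_k)=\sum_{i\le k}v_ic_i$ with
$v_i\in\Z^k$. The $k+1$ vectors $v_i$ are linearly dependent, so
$v_i=\sum_{m>i}r_mv_m$ for some $i$ and some rational tuple $r$. At
$q=q(i,r)$, the vectors $c_m$ with $m<i$ vanish. Hence
\[
(y_1(q),\dots,y_k(q))=c_i(q)\Bigl(v_i-\sum_{m>i}r_mv_m\Bigr)=0,
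\]
and $q$ is the required common zero.
\end{pf}

\begin{pfof}{Theorem~\ref{sharp}(2)}
Take $P$ and $Q$ from Lemma~\ref{gadget}, and let $\mu>|P|+|Q|$ be a
strong limit cardinal of cofinality $\omega$. Put $X=\mu\times P$ and
$Y=\mu\times Q$. On the group of $x\in\Z^X$ whose support is finite in
each block, the formula
\[
j^*(x)(\gamma,q)=\sum_{c\in P}x(\gamma,c)\,c(q)
\]
defines a one-to-one homomorphism into $\Z^Y$.

Call $g:X\to\Z^Y$ a \emph{candidate} if it is one-to-one and, for each
$\nu\in Y$, the set $\{\xi:g(\xi)(\nu)\ne0\}$ meets only finitely many
blocks. List the candidates as $g_t$, using at most $2^\mu$ indices.
Say that a finite $\Delta\subseteq\mu$ is \emph{suitable} for $t$ if
for every $k\ge1$ there is a finite $E\subseteq\Delta\times P$ such that
any $k$ members of $j^*[\Z^E]$ have a common zero in
\[
(\Delta\times Q)\cap\bigcup_{\xi\in E}\supp(g_t(\xi)).
\]

Fix $t$. To each $\gamma\in\mu$ we attach a suitable set. If
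$g_t(\xi)(\delta,q)\ne0$ for some $\xi\in\{\gamma\}\times P$, some
$\delta\ne\gamma$, and some $q$, then $\{\gamma,\delta\}$ is suitable,
with $E=\{\xi\}$. Otherwise $\{\gamma\}$ is suitable, by
Lemma~\ref{gadget}. Since $g_t$ is a candidate, any one ordinal lies in
the set attached to $\gamma$ for at most $|Q|$ values of $\gamma$. So
there are $\mu$ pairwise disjoint suitable sets.

By Lemma~\ref{ad}, we can choose, for each $t$, pairwise disjoint
suitable sets $\Delta_{t,n}$ ($n\ge1$) so that the unions
$\Gamma_t=\bigcup_n\Delta_{t,n}$ have pairwise finite intersections. Let
$E_{t,n}$ witness the suitability of $\Delta_{t,n}$ for $k=n$, and put
$A_t=\bigcup_nE_{t,n}$.

Fix a non-principal ultrafilter $\mathcal V$ on the positive integers.
Let $I$ consist of the countable sets $A\subseteq X$ that are finite in
each block and satisfy
\[
\{n:A\cap(\Delta_{t,n}\times P)\subseteq E_{t,n}\}\in\mathcal V
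\qquad\text{for all }t.
\]
This is an ideal containing all finite sets. It contains every $A_s$,
since for $t\ne s$ the set $A_s$ meets only finitely many of the sets
$\Delta_{t,n}\times P$. Let $J$ be generated by the finite subsets of
$Y$ and the sets $\supp(j^*(x))$ for $x\in\Pi(I)$. Its members are
countable, and $j^*$ embeds $\Pi(I)$ in $\Pi(J)$.

We claim that each member of $I^\perp$ meets only finitely many blocks.
It suffices to show that a countably infinite set $D$ with at most one
point in each block has an infinite subset in $I$. If $D$ meets every
$\Gamma_t\times P$ in a finite set, then $D\in I$. Otherwise, for some
$t$, it meets $\Delta_{t,n}\times P$ for infinitely many $n$. Choose an
infinite set $N\notin\mathcal V$ of such $n$. Then
$D\cap\bigcup_{n\in N}(\Delta_{t,n}\times P)$ is an infinite member of
$I$. This proves the claim.

Now let $j:\Pi(I)\to\Pi(J)$ be any embedding. Its sets $F_\nu$ are in
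$I^\perp$, so by the claim $\xi\mapsto j(e_\xi)$ is a candidate, say
$g_t$. Suppose that $B=\bigcup_{\xi\in A_t}\supp(j(e_\xi))$ were in $J$.
Then $B$ is covered by a finite set $C$ and the supports of
$j^*(x_1),\dots,j^*(x_k)$ for some $x_1,\dots,x_k\in\Pi(I)$. Choose
$n\ge k$ such that $C$ misses $\Delta_{t,n}\times Q$ and
\[
\supp(x_i)\cap(\Delta_{t,n}\times P)\subseteq E_{t,n}
\qquad\text{for }i=1,\dots,k.
\]
The set of such $n$ is in $\mathcal V$. On $\Delta_{t,n}\times Q$, each
$j^*(x_i)$ agrees with a member of $j^*[\Z^{E_{t,n}}]$. By the choice of
$E_{t,n}$, these functions have a common zero in
$B\cap(\Delta_{t,n}\times Q)$, and this point of $B$ is not covered.
Hence $B\notin J$. As $A_t\in I$, the embedding $j$ is not
support-bounded.
\end{pfof}

\end{document}
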